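\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\detp}{{\det}'}

\begin{document}

\title{Isospectral quotients of compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of mutually isospectral manifolds covered by a given symmetric space of compact type is bounded in terms of the dimension alone. Every symmetric space of non-compact type, in contrast, is known to cover arbitrarily large isospectral families.
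\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A locally symmetric space of compact type is a quotient
\[
M=X/\Gamma ,
\]
where $X$ is a compact, simply connected Riemannian symmetric space and $\Gamma$ is a finite group of isometries acting freely. The spectrum of the Laplacian on functions determines the volume of $M$, and hence the order of $\Gamma$, so only finitely many quotients of $X$ can be isospectral to $M$. This gives no uniform bound, since the number of quotients with the same volume is in general unbounded as $|\Gamma|$ grows.

In non-compact type there is no uniform bound. Brooks, Gornet and Gustafson \cite{BGG} constructed arbitrarily large isospectral families of hyperbolic surfaces. McReynolds \cite{Mc} showed that every irreducible symmetric space of non-compact type covers arbitrarily large families of closed, isospectral, non-isometric manifolds; see also \cite{BL}. For flat tori the opposite is true: by a theorem of Suwa-Bier \cite{SB} (see \cite[\S 6]{NRR}), the size of an isospectral family is bounded in terms of the dimension.

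Less is known in compact type. Ikeda \cite{Ik} found isospectral lens spaces, and Gordon and Sutton \cite{GS} proved that isospectral sets of compact globally symmetric spaces are finite. Lauret and Linowitz \cite{LL} take up the compact analogue of McReynolds's theorem. They ask which $X$ cover an isospectral pair, and they show that all but a few compact simple Lie groups do. This leaves open whether the full statement carries over: \emph{Can a symmetric space of compact type cover arbitrarily large isospectral families?}

We will approach this through the heat trace of $M$, which is a sum of positive terms, one for each element of $\Gamma$. For small times the dominant terms belong to the elements that move some point the least, that is, to the shortest closed geodesics. Recovering the parameters of a quotient from such geodesics is a technique used for lens spaces in \cite{IY}, in the form of a residue calculation, and for weighted projective spaces in \cite{GUW}. In our setting one geodesic is not enough, and we have to subtract the part of $\Gamma$ already found and repeat. A lattice argument shows that a bounded number of repetitions suffices.

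At each repetition the spectrum supplies, up to a rational ambiguity, a single real number. It is a sum of products of secants of rational multiples of $\pi$. We are thus led to an arithmetic problem: \emph{How many sets of angles can produce such a number?} The answer is that there are boundedly many, provided the terms of the sum are positive. We deduce this in an appendix from Mann's theorem on roots of unity \cite{Ma}.

The outcome is that the first question has a negative answer for every $X$, irreducible or not. The number of isometry classes of mutually isospectral manifolds covered by $X$ is bounded by a constant depending only on $\dim X$. The same holds for orbifolds, if the constant is also allowed to depend on a bound for the orders of the isotropy groups.

In \S 2 we compute the leading term of the heat trace of an isometry, and in \S 3 we look at this formula in two simple cases. The necessary facts about finite groups of isometries are collected in \S 4. The main result is Theorem \ref{thm:main}, and the resulting dichotomy between compact and non-compact spaces is Corollary \ref{cor:dichotomy}.

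\section{The heat trace of an isometry}
\label{sec:trace}

Let $X$ be a compact, simply connected symmetric space of dimension $n$. Let $G$ be its full isometry group, $\fg$ the (semisimple) Lie algebra of $G$, and $N=\dim G$. Each $x\in X$ gives a Cartan decomposition $\fg=\fk_x\oplus\fp_x$, with $\fk_x=[\fp_x,\fp_x]$. We give $\fg$ the $\Ad(G)$-invariant inner product for which this sum is orthogonal and $\fp_x\to T_xX$ is an isometry. The speed of the curve $s\mapsto e^{sv}x$ is the norm of the $\fp_x$-component of $v$, so
\begin{equation}
\label{eq:dist}
d(x,e^vx)\leq |v| .
\end{equation}
Equality holds if and only if $v\in\fp_x$ and this curve, for $0\le s\le 1$, is a minimizing geodesic.

Up to rescaling of the irreducible factors there are finitely many $X$ of dimension $n$, and therefore finitely many transformation groups $(G,X)$. Any integer that depends only on the action of $G$ on $X$ is thus bounded in terms of $n$, and we will simply call it \emph{bounded}. We will often use the fact that a smooth action of a compact Lie group on a compact manifold has finitely many conjugacy classes of stabilizers \cite{Br}.

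Let $p_t$ be the heat kernel of $X$, and for $\gamma\in G$ set
\[
T_\gamma(t)=\int_X p_t(x,\gamma x)\,dx ,\qquad
\ell(\gamma)=\min_{x\in X} d(x,\gamma x).
\]
Both are class functions of $\gamma$. If $\Gamma\subset G$ is finite, the heat trace of the orbifold $X/\Gamma$ is
\begin{equation}
\label{eq:average}
\Theta_\Gamma(t)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}T_\gamma(t).
\end{equation}

Fix $\gamma$ and write $\ell=\ell(\gamma)$. Let $Z$ be the identity component of the centralizer of $\gamma$, and $\fz$ its Lie algebra. The group $Z$ acts on the non-empty compact set
\[
\F(\gamma)=\{\,(x,v)\in X\times\fg\;:\; e^vx=\gamma x,\ |v|=\ell\,\}.
\]
By (\ref{eq:dist}), $v\in\fp_x$ at each point of this set. At such a point let $\fm$ and $\fp_0$ be the centralizers of $v$ in $\fk_x$ and in $\fp_x$, and let $Z_{x,v}$ be the stabilizer in $Z$. We write $\detp$ for the product of the absolute values of the non-zero eigenvalues of a linear map.

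\begin{theorem}
\label{thm:trace}
For $(x,v)\in\F(\gamma)$, the map $\Ad\gamma$ fixes $v$ and preserves $\fm$ and $\fp_0$. The set $\F(\gamma)$ is a finite union of $Z$-orbits $F$, and as $t\to0^+$
\begin{equation}
\label{eq:asymp}
T_\gamma(t)=\sum_F\bigl(c_F+o(1)\bigr)\,(4\pi t)^{-\dim F/2}\,e^{-\ell^2/4t}.
\end{equation}
Here, for any $(x,v)\in F$,
\begin{equation}
\label{eq:coeff}
c_F=\frac{\vol Z}{\vol Z_{x,v}}\cdot
\frac{\detp(\ad v\,|\,\fz)^{1/2}}{\detp(1-\Ad\gamma\,|\,\fm^\perp\oplus\fp_0)^{1/2}}>0 ,
\end{equation}
where $\fm^\perp$ is the orthogonal complement in $\fg$ and the direct sum is external.
\end{theorem}

This is a formula of the same kind as the clean trace formula of \cite{DG}. For $\ell=0$ it is the leading term of Donnelly's expansion \cite{Do}, and related wave invariants of symmetric spaces are computed in \cite{Su}. We need the precise dependence on $\gamma$, also when $\gamma x$ is conjugate to $x$, so we give a proof.

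\begin{proof}
1. \emph{Lifting to the group.} Let $q_t$ be the heat kernel of the identity component $G^0$, based at $1$ and extended by zero to $G$. The map $h\mapsto hx$ is a Riemannian submersion of $G^0$ onto $X$ with totally geodesic fibers. Hence
\begin{equation}
\label{eq:lift}
T_\gamma(t)=\int_X\int_{G_x}q_t(\gamma k^{-1})\,dk\,dx .
\end{equation}
We use two standard facts \cite{Mo}. First, $-4t\log q_t(h)\to d(1,h)^2$ uniformly on $G^0$. Second, if $h_0$ is not conjugate to $1$ along any minimizing geodesic, then uniformly for $h$ near $h_0$
\[
q_t(h)=(1+O(t))\,(4\pi t)^{-N/2}\sum_i j(v_i(h))^{-1}e^{-|v_i(h)|^2/4t}.
\]
Here $j^2$ is the Jacobian of $\exp$, and the $v_i$ are the local inverses of $\exp$ at the shortest logarithms of $h_0$.

By (\ref{eq:dist}), the minimum of $d(1,\gamma k^{-1})$ in (\ref{eq:lift}) is $\ell$, and the corresponding pairs $(x,v)$, with $v$ a shortest logarithm, make up $\F(\gamma)$. For such a pair the geodesic $e^{sv}x$ has no conjugate points in $0<s<1$. Thus the eigenvalues of $-(\ad v)^2$ on $\fp_x$ are at most $\pi^2$. Since $\ad v$ interchanges $\fp_x$ and $\fk_x$, the same is true on $\fg$, and so $\exp$ is non-singular at $v$. It follows that, for some $\epsilon>0$,
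\[
T_\gamma(t)=(1+O(t))\,(4\pi t)^{-N/2}\int_U \frac{e^{-|v|^2/4t}}{j(v)}\,dk\,dx
+O\bigl(e^{-(\ell^2+\epsilon)/4t}\bigr).
\]
In this formula $U$ is a small neighborhood of $\F(\gamma)$ in $\{(x,v):e^vx=\gamma x\}$, identified locally with the domain of (\ref{eq:lift}) by $k=e^{-v}\gamma$. The integrand and the measure are $Z$-invariant.

\smallskip
2. \emph{Expansion of the phase.} Fix $(x,v)\in\F(\gamma)$ and $k=e^{-v}\gamma$. We drop the subscript $x$ and write $k$ also for $\Ad k$. We use the coordinates
\[
(y,z)\in\fp\times\fk\ \longmapsto\ (e^yx,\ e^ye^{-z}ke^{-y}),
\]
in which the measure at the origin is $dy\,dz$. The phase is the squared norm of the logarithm of
\[
e^{-y}e^ve^{ky}e^z=e^ve^{w_1}e^{w_2}e^{w_3},
\qquad w_1=-e^{-\ad v}y,\quad w_2=ky,\quad w_3=z .
\]
Its linear term is $2\langle v,ky-y\rangle$, and this vanishes because the origin is a minimum. Hence $kv=v$. Since $\gamma=e^vk$, the first assertion of the theorem follows.

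For $0\le a\le\pi$ let $\fg_a=\fp_a\oplus\fk_a$ be the subspace on which $(\ad v)^2=-a^2$, so that $\fk_0=\fm$. The Jacobi operator of $G^0$ along $e^{sv}$ is $-\frac14(\ad v)^2$, and therefore
\[
|\log(e^ve^w)|^2=|v|^2+2\langle v,w\rangle+\sum_a\tfrac a2\cot\tfrac a2\,|w^{(a)}|^2+O(|w|^3).
\]
Here $w^{(a)}$ is the component of $w$ in $\fg_a$, and the coefficient is $1$ for $a=0$. Substituting $w=\sum w_i+\frac12\sum_{i<j}[w_i,w_j]+\cdots$, we find that the quadratic term of the phase is a sum of forms $Q_a\geq0$ on the spaces $\fg_a$. For $a=0$,
\[
Q_0=|(k-1)y|^2+|z|^2 .
\]
For $a>0$ put $J=a^{-1}\ad v$, write $z=J(u-y\sin a)$ with $u\in\fp_a$, and let $\eta=(k-\cos a)y$. Then $w_1+w_2+w_3=\eta+Ju$, and
\[
Q_a=\tfrac a2\cot\tfrac a2\,\bigl(|\eta|^2+|u|^2\bigr)+a\langle\eta,u\rangle
+a\sin a\,\bigl(\cos a\,|y|^2-2\langle y,ky\rangle\bigr).
\]
For $a<\pi$ we complete the square, with $u'=u+\eta\tan\frac a2$:
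\begin{equation}
\label{eq:Qa}
Q_a=\tfrac a2\cot\tfrac a2\,|u'|^2+\frac{2a}{\sin a}\bigl(\cos a\,|y|^2-\langle y,ky\rangle\bigr).
\end{equation}
The change of variables from $(y,z)$ to $(y,u')$ preserves volume. We also note that the differential of the orbit map of $Z$ is
\begin{equation}
\label{eq:orbit}
\xi\in\fz\ \longmapsto\ (y,z)=\bigl(\xi_\fp,\ (k-1)\xi_\fk\bigr),
\end{equation}
and that its image lies in the kernel of the quadratic term.

\smallskip
3. \emph{Laplace's method.} Split $\fp_a$ into the subspaces $\fp_{a,\phi}$ on which $k$ has eigenvalues $e^{\pm i\phi}$, $0\le\phi\le\pi$. For $0<a<\pi$ we have $\phi\ge a$, by (\ref{eq:Qa}). In each of the following cases we check that (\ref{eq:orbit}) fills the kernel. We also multiply together the Gaussian factor, the Jacobian of (\ref{eq:orbit}), and the factor $\frac a2/\sin\frac a2$ that each dimension of $\fp_a$ contributes to $j(v)^{-1}$.

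\begin{enumerate}
\item[(i)] If $a=0$, the kernel is $\fp_0\cap\fz$, on which (\ref{eq:orbit}) is the identity. The total factor is $\detp(1-\Ad\gamma\,|\,\fp_0)^{-1}$.

\item[(ii)] If $0<a<\phi$, there is no kernel. Each dimension of $\fp_{a,\phi}$ contributes
\[
(2\cos a-2\cos\phi)^{-1/2}=\bigl|(1-e^{i(\phi+a)})(1-e^{i(\phi-a)})\bigr|^{-1/2}.
\]

\item[(iii)] If $0<a=\phi<\pi$, the kernel is $\{u'=0\}$. The vectors fixed by $\Ad\gamma=e^{aJ}k$ are $\xi=y+J\eta/\sin a$, with $y\in\fp_{a,a}$ arbitrary, and $|\xi|=\sqrt2\,|y|$. So they fill the kernel, and each dimension of $\fp_{a,a}$ contributes
\[
2^{-1/2}\bigl(\tfrac a2\cot\tfrac a2\bigr)^{-1/2}\,\frac{a/2}{\sin (a/2)}
=a^{1/2}\,|1-e^{2ia}|^{-1/2}.
\]

\item[(iv)] If $a=\pi$, then $Q_\pi=\pi\langle\eta,u\rangle\ge0$ forces $k=-1$ on $\fg_\pi$. Thus $Q_\pi=0$, $\fg_\pi\subset\fz$, and (\ref{eq:orbit}) is $\xi\mapsto(\xi_\fp,-2\xi_\fk)$. Each dimension of $\fp_\pi$ contributes $\pi$.
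\end{enumerate}

Each $Z$-orbit in $\F(\gamma)$ is therefore a non-degenerate manifold of minima. In particular it is isolated, so there are finitely many. For $a>0$ the eigenvalues of $\Ad\gamma$ on $\fg_a$ are those of $k$ on $\fp_a$ multiplied by $e^{\pm ia}$. Hence the factors above multiply to the second fraction in (\ref{eq:coeff}), and integration over the orbit gives the first.
\end{proof}

Only the following consequence of (\ref{eq:coeff}) will be used.

\begin{corollary}
\label{cor:secants}
There is a $\QQ$-subspace $W\subset\RR$ of bounded dimension such that, for every $\gamma$ of finite order and every orbit $F\subset\F(\gamma)$,
\[
c_F=c\,\sec\theta_1\cdots\sec\theta_q
\]
with $0<c\in W$, $0\le q\le n$ and $\theta_i\in\pi\QQ\cap(0,\frac\pi2)$. The numbers $-e^{\pm2i\theta_i}$ are eigenvalues of $\Ad\gamma$, and every eigenvalue of $\Ad\gamma$ is a product of two numbers from the list $\pm1,\ -e^{\pm2i\theta_1},\dots,-e^{\pm2i\theta_q}$.
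\end{corollary}

\begin{proof}
The space $\fm^\perp\oplus\fp_0$ has dimension $2n$. Write the non-real eigenvalues of $\Ad\gamma$ on it as $-e^{\pm2i\theta_1},\dots,-e^{\pm2i\theta_q}$. The denominator in the second fraction of (\ref{eq:coeff}) is then $\prod\cos\theta_i$ times a power of $\sqrt2$. The last assertion holds because $\fm^\perp\supset\fp$ and $\fg=\fp+[\fp,\fp]$.

If $\gamma^r=1$, then $e^{rv}=k^{-r}$ fixes $x$. The geodesic symmetry at $x$ commutes with $G_x$ and conjugates $e^{rv}$ to its inverse, so $e^{2rv}=1$. Thus the eigenvalues of $\ad v$ lie in $i\pi\QQ$, and $\detp(\ad v\,|\,\fz)^{1/2}\in\pi^s\QQ$ for some integer $0\le s\le N$.

Finally, $Z$ and $Z_{x,v}$ have finite index in stabilizers for the action of $G$ on one of the compact manifolds $G$, $G\times X$ and $G\times SX$, where $SX$ is the sphere bundle of $X$. So up to rational factors $\vol Z/\vol Z_{x,v}$ takes a bounded number of values. Let $W$ be spanned by their products with the numbers $\pi^s$ and $\sqrt2\,\pi^s$.
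\end{proof}

\section{Two examples}
\label{sec:examples}

The examples below are not needed for the proof, but they show what the general argument has to accomplish.

\subsection{Spheres}

Let $\gamma$ be a rotation of the unit sphere $S^{2d-1}$ with angles $\psi_1,\dots,\psi_d\in(0,\pi]$, where $\psi_1$ is smaller than all the others. Then $\F(\gamma)$ is a great circle, only cases (i) and (ii) occur, and
\[
T_\gamma(t)\sim\sqrt{\frac\pi t}\;e^{-\psi_1^2/4t}\prod_{j\geq2}\frac1{2\cos\psi_1-2\cos\psi_j}.
\]
The length $\psi_1$ says nothing about the remaining angles, which appear only in the coefficient. A single real number cannot determine several real angles, so it matters that they are rational multiples of $\pi$.

\subsection{Compact groups}

Let $X$ be a compact, simply connected Lie group with a bi-invariant metric, and let $\gamma$ be left translation by $e^u$, with $u$ small. Then $p_t(x,\gamma x)$ does not depend on $x$, and
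\[
T_\gamma(t)\sim\frac{\vol X}{(4\pi t)^{n/2}}\;e^{-|u|^2/4t}\prod_{\alpha>0}\frac{\alpha(u)/2}{\sin(\alpha(u)/2)},
\]
where the product is over the positive roots. The numerators are rational multiples of $\pi$ with arbitrarily large denominators, so we have to allow unknown rational coefficients. Moreover, every finite subgroup of $X$ acts freely by left translations. Such a subgroup need not be abelian, and its shortest element may generate a subgroup of arbitrarily large index. The next section deals with these last two difficulties.

\section{Finite groups of isometries}
\label{sec:groups}

Fix an integer $\mu\geq1$. We call a finite subgroup of $G$ \emph{admissible} if its stabilizers on $X$ have order at most $\mu$. For $\mu=1$ this means that it acts freely. From now on ``bounded'' means bounded in terms of $n$ and $\mu$.

Fix an embedding $G\subset U(D)$ with $D$ bounded. A closed abelian subgroup of $G$ lies in a $D$-dimensional torus of $U(D)$, so it is topologically generated by $D$ elements. Its centralizer is therefore a stabilizer for the conjugation action of $G$ on $G^D$. A maximal abelian subgroup is its own centralizer, so we obtain:

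\begin{lemma}
\label{lem:abelian}
The centralizers of abelian subgroups of $G$ fall into a bounded number of conjugacy classes. In particular there are closed abelian subgroups $S_1,\dots,S_r$, with $r$ bounded, such that every abelian subgroup of $G$ is conjugate into one of them.
\end{lemma}

By a \emph{toral coset} we mean a set $C=\sigma A$, where $\sigma\in G$ has finite order and $A$ is an admissible subgroup of a torus that commutes with $\sigma$. The elements of a toral coset commute with each other.

\begin{lemma}
\label{lem:cosets}
For every admissible $\Gamma$ there are toral cosets $C_1,\dots,C_m\subset\Gamma$, with $m$ bounded, and positive rational numbers $w_j$, such that
\begin{equation}
\label{eq:cosets}
\Theta_\Gamma=\sum_{j=1}^m w_j\sum_{\gamma\in C_j}T_\gamma .
\end{equation}
Moreover, $C_1$ is an abelian subgroup of bounded index in $\Gamma$.
\end{lemma}

\begin{proof}
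By Jordan's theorem on finite subgroups of $U(D)$, $\Gamma$ has a normal abelian subgroup $A$ of bounded index $I$. Consider a coset $\sigma A$. Let $A^\sigma$ be the centralizer of $\sigma$ in $A$, and let $A_\sigma$ be the subgroup $\{\sigma^{-1}a\sigma a^{-1}:a\in A\}$. For $a\in A$ the product $\prod_{i=1}^I\sigma^{-i}a\sigma^i$ lies in $A^\sigma$ and is congruent to $a^I$ modulo $A_\sigma$. Hence $A/A^\sigma A_\sigma$ has exponent dividing $I$, and so has order at most $I^D$.

Thus $\sigma A$ is a union of boundedly many sets $\sigma'A^\sigma A_\sigma$. The orbits of $A$ acting on $\sigma A$ by conjugation are the cosets of $A_\sigma$. So the sum of a class function over $\sigma'A^\sigma A_\sigma$ is $[A^\sigma A_\sigma:A^\sigma]$ times its sum over $\sigma'A^\sigma$.

Since $\sigma'$ commutes with $A^\sigma$, both lie in a conjugate $S$ of some $S_i$. The group $A^\sigma\cap S^0$ has bounded index in $A^\sigma$, and its cosets in $\sigma'A^\sigma$ are toral. Substituting in (\ref{eq:average}) gives (\ref{eq:cosets}). We take for $C_1$ the subgroup $A\cap S^0$ that arises for $\sigma=\sigma'=1$.
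\end{proof}

If $B\subset G$ is a set of commuting elements, let $[B]$ be the smallest coset of a subgroup that contains $B$, with $[\emptyset]=\emptyset$.

\medskip
\noindent{\bf Definition.} An element $\gamma$ of a toral coset $C$ is \emph{essential} if
\[
\gamma\notin\bigl[\{\gamma'\in C:\ell(\gamma')<\ell(\gamma)\}\bigr].
\]

The next lemma adapts Voronoi's classical bound on the number of relevant vectors of a lattice.

\begin{lemma}
\label{lem:essential}
A toral coset has a bounded number of essential elements.
\end{lemma}

\begin{proof}
Let $C=\sigma A$. Let $R$ be a maximal torus of the centralizer of $\sigma$ that contains $A$, and let $\ft$ be its Lie algebra. For $\gamma\in C$, any torus that contains $R$ and commutes with $\gamma$ also commutes with $\sigma$. So $R$ is a maximal torus of the centralizer of $\gamma$ as well. The group $S$ generated by $\sigma$ and $R$ is closed and abelian. By Lemma \ref{lem:abelian}, only boundedly many subgroups $H\subset S$ occur as stabilizers of points of $X$. For such an $H$, with Lie algebra $\fh$, put
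\begin{align*}
L_H&=\{\,(\gamma,v)\in C\times\ft\;:\;v\perp\fh,\ e^{-v}\gamma\in H\,\},\\
\Lambda_H&=\{\,(a,v)\in A\times\ft\;:\;v\perp\fh,\ e^{-v}a\in H\,\}.
\end{align*}
Then $\Lambda_H$ is an abelian group, and $L_H$ is empty or a coset of it. The projection $\Lambda_H\to\ft$ has kernel $A\cap H$, of order at most $\mu$. Its image is discrete, because $AH$ is a closed subgroup with Lie algebra $\fh$. Hence $|\Lambda_H/3\Lambda_H|\le 3^N\mu$. Since $H$ fixes a point, (\ref{eq:dist}) gives
\begin{equation}
\label{eq:shorter}
\ell(\gamma)\le|v|\qquad\text{for }(\gamma,v)\in L_H .
\end{equation}

For each $\gamma\in C$ equality holds for some $H$ and $v$. Indeed, take $(x,v)\in\F(\gamma)$. By Theorem \ref{thm:trace} we have $v\in\fz$, so after applying an element of $Z$ we may assume $v\in\ft$. Let $H$ be the stabilizer of $x$ in $S$. Then $e^{-v}\gamma\in H$, and $v\perp\fh$ because $v\in\fp_x$. Choose such a pair $(H,v)$ for each essential $\gamma$.

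Suppose two essential elements give the same $H$, and that their pairs $(\gamma,v)$ and $(\gamma',v')$ are congruent modulo $3\Lambda_H$. Say $|v'|\le|v|$, and write $\gamma'=\gamma a^3$ and $v'=v+3u$ with $(a,u)\in\Lambda_H$. If $u\ne0$, then $v+u$ and $v+2u$ are strictly shorter than $v$. By (\ref{eq:shorter}), both $\ell(\gamma a)$ and $\ell(\gamma a^2)$ are then less than $\ell(\gamma)$. This is impossible, since $\gamma\in[\{\gamma a,\gamma a^2\}]$. Hence $v'=v$, and each congruence class accounts for at most $\mu$ essential elements.
\end{proof}

Our last lemma says that it is enough to find $C_1$.

\begin{lemma}
\label{lem:overgroups}
Let $A\subset G$ be a finite abelian subgroup. The finite subgroups $\Gamma\subset G$ that contain $A$ with index at most $I$ fall into a number of conjugacy classes that is bounded in terms of $n$ and $I$.
\end{lemma}

\begin{proof}
In this proof bounds may depend on $I$. The normal core of $A$ in $\Gamma$ has index at most $I!$. Since $A$ is generated by $D$ elements, it has boundedly many subgroups of such index. So we may assume that $A$ is normal in $\Gamma$.

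Let $Y$ be the center of the centralizer of $A$, and let $P$ be the normalizer of $Y$. Then $A\subset Y$ and $\Gamma\subset P$. By Lemma \ref{lem:abelian} there are boundedly many pairs $(Y,P)$ up to conjugacy. A compact Lie group has finitely many conjugacy classes of subgroups of a given finite order (see \cite[Ch.~II, \S 5]{Br}). So after conjugating $\Gamma$ by an element of $P$ we may assume that $Q=\Gamma Y/Y$ is one of boundedly many subgroups of $P/Y$. This conjugation replaces $A$ by one of boundedly many subgroups of $Y$, because $P^0$ centralizes the compact abelian group $Y$. We now fix $Q$ and $A$, which also fixes the group $\Gamma Y$.

The group $A_1=\Gamma\cap Y$ contains $A$ with bounded index, and $Y/A$ embeds in a $D$-dimensional torus. So there are boundedly many possibilities for $A_1$; fix one. Then $\Gamma/A_1$ is a complement to $Y/A_1$ in $\Gamma Y/A_1$. The $Y$-conjugacy classes of such complements are counted by $H^1(Q,Y/A_1)$. The cocycles form a closed subgroup of a torus of dimension $D|Q|$, the coboundaries form a closed subgroup of it, and $|Q|$ annihilates the quotient. Hence $H^1(Q,Y/A_1)$ has order at most $|Q|^{D|Q|}$.
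\end{proof}

\section{Isospectral families of quotients}
\label{sec:main}

We can now state and prove the main result.

\begin{theorem}
\label{thm:main}
For all $n$ and $\mu$ there is a number $b(n,\mu)$ with the following property. Let $X$ be any compact, simply connected symmetric space of dimension $n$. Then:\\
$\mathrm{(1)}$ A family of mutually isospectral manifolds with universal Riemannian cover $X$ contains at most $b(n,1)$ isometry classes.\\
$\mathrm{(2)}$ A family of mutually isospectral orbifolds $X/\Gamma$, whose isotropy groups have order at most $\mu$, contains at most $b(n,\mu)$ isometry classes.
\end{theorem}

Part (1) is the case $\mu=1$ of part (2). So consider a family of admissible groups $\Gamma$ that all have the same heat trace $\Theta$. For each $\Gamma$ choose a decomposition (\ref{eq:cosets}). Replace each $C_j$ separately by a conjugate lying in one of $S_1,\dots,S_r$; this does not affect (\ref{eq:cosets}). By allowing empty $C_j$, we may use the same bounded $m$ for every $\Gamma$.

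Let $\Sigma=S_1\cup\dots\cup S_r$, and let $B=(B_1,\dots,B_m)$ be a list of finite subsets of $\Sigma$. We say that $\Gamma$ \emph{fits} $B$ if each $B_j$ consists of essential elements of $C_j$.

\subsection{Finding one more element}

\begin{lemma}
\label{lem:step}
For each $B$ there is a set $E(B)\subset\Sigma$ of bounded cardinality, depending on the family but not on $\Gamma$, with the following property. If $\Gamma$ fits $B$, then either $C_j=[B_j]$ for all $j$, or for some $j$ the set $E(B)$ contains an essential element of $C_j$ that is not in $[B_j]$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ fits $B$ and that the first alternative fails. Consider the remainder
\begin{equation}
\label{eq:remainder}
f_\Gamma=\sum_j w_j\sum_{\gamma\in C_j\setminus[B_j]}T_\gamma
=\Theta-\sum_j w_j\sum_{\gamma\in[B_j]}T_\gamma .
\end{equation}
The weights $w_j$ depend on $\Gamma$, but they are rational. So the second expression shows that all the $f_\Gamma$ lie in one $\QQ$-vector space $\mathcal V$ of functions, of dimension at most $m+1$.

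Apply Theorem \ref{thm:trace} to the first expression. All the coefficients are positive, so nothing cancels, and
\[
f_\Gamma(t)\sim c_\Gamma\,(4\pi t)^{-d/2}e^{-\ell^2/4t},\qquad c_\Gamma>0 .
\]
Here $\ell$ is the least value of $\ell(\gamma)$ on the sets $C_j\setminus[B_j]$, and $d$ is the largest dimension of an orbit $F\subset\F(\gamma)$ for the $\gamma$ that attain it. Functions with different pairs $(\ell,d)$ are linearly independent, so at most $m+1$ pairs occur. It suffices to treat each pair separately.

Given $(\ell,d)$, the limit
\[
\lim_{t\to0^+}(4\pi t)^{d/2}e^{\ell^2/4t}f(t)
\]
exists for $f$ in a subspace of $\mathcal V$, and is linear there. Hence the numbers $c_\Gamma$ lie in a $\QQ$-subspace of $\RR$ of dimension at most $m+1$. Let $V$ be the sum of this subspace and the space $W$ of Corollary \ref{cor:secants}.

On the other hand,
\begin{equation}
\label{eq:leading}
c_\Gamma=\sum w_j\,c_F ,
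\end{equation}
where the sum is over all $j$, all $\gamma\in C_j\setminus[B_j]$ with $\ell(\gamma)=\ell$, and all orbits $F\subset\F(\gamma)$ of dimension $d$. Each of these $\gamma$ is essential in $C_j$, since every $\gamma'\in C_j$ with $\ell(\gamma')<\ell$ lies in $[B_j]$. By Lemma \ref{lem:essential} there are boundedly many of them.

Write each $c_F$ as in Corollary \ref{cor:secants}. For a given $\gamma$ only boundedly many lists of angles can occur, because the angles come from eigenvalues of $\Ad\gamma$. After we collect terms with the same list, (\ref{eq:leading}) expresses an element of $V$ as a sum of boundedly many products of at most $n$ secants, with positive coefficients in $V$. By Theorem \ref{thm:secants}, all the angles belong to a set of bounded cardinality that does not depend on $\Gamma$.

Now take any $\gamma$ that contributes to (\ref{eq:leading}). By the last assertion of Corollary \ref{cor:secants}, the eigenvalues of $\Ad\gamma$ lie in a set of bounded cardinality that does not depend on $\Gamma$. Each $\Ad(S_i)$ is simultaneously diagonalizable, and the kernel of $\Ad$ has bounded order. So only boundedly many elements of $\Sigma$ have all their eigenvalues in this set. We put these elements in $E(B)$.
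\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Every $\Gamma$ in the family fits the list $B=(\emptyset,\dots,\emptyset)$. As long as $C_j\ne[B_j]$ for some $j$, Lemma \ref{lem:step} lets us add an element of $E(B)$ to one of the $B_j$, so that $\Gamma$ fits the enlarged list. By Lemma \ref{lem:essential} this process stops after a bounded number of steps.

At each step the new list is one of boundedly many that are determined by the old list. Thus only boundedly many final lists occur as $\Gamma$ runs through the family. For a final list we have $C_1=[B_1]$. Hence there is a bounded collection of finite abelian subgroups of $G$ such that each $\Gamma$ has a conjugate containing one of them with bounded index. By Lemma \ref{lem:overgroups} the groups $\Gamma$ fall into boundedly many conjugacy classes, and conjugate groups have isometric quotients. \qed

\subsection{Remarks on general symmetric spaces}

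Theorem \ref{thm:main} combines with McReynolds's theorem to give a dichotomy.

\begin{corollary}
\label{cor:dichotomy}
A simply connected symmetric space without Euclidean factor covers arbitrarily large families of closed, isospectral, pairwise non-isometric manifolds if and only if it is non-compact.
\end{corollary}

\begin{proof}
The compact case is Theorem \ref{thm:main}. Otherwise write the space as $X_1\times X_2$, with $X_1$ irreducible of non-compact type. By \cite{Mc}, $X_1$ covers arbitrarily large such families $\{M_i\}$, and by \cite{Bo}, $X_2$ covers a closed manifold $M'$. The products $M_i\times M'$ are isospectral. They are pairwise non-isometric, because a closed Riemannian manifold decomposes uniquely into indecomposable factors \cite{EH}.
\end{proof}

The dependence on the dimension in Theorem \ref{thm:main} is necessary. Take $d$ rescaled copies of one of Ikeda's pairs \cite{Ik}, with distinct radii, and form products by choosing one member of each pair. This gives $2^d$ isospectral, non-isometric manifolds with the same universal cover. So $b(n,1)$ grows at least exponentially along an arithmetic progression of dimensions. We have not tried to find its true order of growth.

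Three cases are not covered by our argument. If there is a Euclidean factor, the angles need not be rational multiples of $\pi$. If the isotropy groups are unbounded, Lemma \ref{lem:essential} fails. If the universal cover varies within the family, the functions subtracted in (\ref{eq:remainder}) are no longer the same for all its members. We do not know whether a bound holds in these cases.

\appendix
\section{}

This appendix contains the arithmetic result used in Lemma \ref{lem:step}.

\begin{theorem}
\label{thm:secants}
For each $d$ there is a number $M(d)$ with the following property. For every $\QQ$-subspace $V\subset\RR$ of dimension at most $d$ there is a set $\Omega$ of at most $M(d)$ numbers such that, whenever
\begin{equation}
\label{eq:secants}
\sum_{i=1}^p c_i\prod_{j=1}^{q_i}\sec\theta_{ij}=c
\end{equation}
with $p,q_i\le d$, $c\in V$, $0<c_i\in V$ and $\theta_{ij}\in\pi\QQ\cap(0,\frac\pi2)$, all the $\theta_{ij}$ belong to $\Omega$.
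\end{theorem}

We will use Mann's theorem \cite{Ma}: \emph{Suppose that $\sum_{s=1}^L r_s\zeta_s=0$, where the $r_s$ are non-zero rational numbers and the $\zeta_s$ are roots of unity, and that no non-empty proper subsum vanishes. Then $(\zeta_s/\zeta_{s'})^{L!}=1$ for all $s,s'$.} To get a relation with rational coefficients we eliminate $V$ by means of a determinant, a device used for linear equations in roots of unity by Schlickewei \cite{Sc} and Evertse \cite{Ev}.

\begin{proof}
Here ``bounded'' refers to $d$ alone. We may fix $p$ and the $q_i$, and assume that $V\ne0$ and $q=\sum q_i\ge1$. Write $\theta=(\theta_{ij})\in\RR^q$ and $f_i(\theta)=\prod_j\sec\theta_{ij}$. We must bound the number of $\theta$ that occur in solutions of (\ref{eq:secants}).

Let $\omega=(\omega_1,\dots,\omega_e)$ be a basis of $V$. Given a solution, let $\mathbf c_i,\mathbf c\in\QQ^e$ be the coordinate vectors of $c_i$ and $c$, and consider the function
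\[
u(\vartheta)=\sum_i f_i(\vartheta)\,\mathbf c_i-\mathbf c\ \in\RR^e .
\]
Then $u(\theta)\perp\omega$. Let $U\subset\omega^\perp$ be the real span of the vectors $u(\theta)$ coming from all solutions. Fix solutions whose vectors $u_1,\dots,u_h$ form a basis of $U$, where $0\le h<d$, and let $\theta^0$ be the list of all their angles.

For any solution, the Gram determinant of $u_1,\dots,u_h,u(\theta)$ vanishes. This determinant is a polynomial with rational coefficients in the secants of the entries of $(\theta^0,\theta)$, of degree at most two in each. Multiplying by the squares of all the cosines, we get a relation
\begin{equation}
\label{eq:gram}
\sum_{(\alpha,\beta)}r_{\alpha\beta}\,e^{i\langle\alpha,\theta^0\rangle+i\langle\beta,\theta\rangle}=0,
\qquad r_{\alpha\beta}\in\QQ ,
\end{equation}
where $\alpha$ and $\beta$ are integer vectors with entries in $[-2,2]$. It has at most $L=5^{d^3}$ terms. Partition its non-zero terms into minimal vanishing subsums. There are boundedly many possible partitions of the exponents, so we may restrict to the solutions that give a particular one. By Mann's theorem,
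\begin{equation}
\label{eq:mann}
\langle\beta-\beta',\theta\rangle\in-\langle\alpha-\alpha',\theta^0\rangle+\frac{2\pi}{L!}\,\ZZ
\end{equation}
whenever $(\alpha,\beta)$ and $(\alpha',\beta')$ belong to the same part.

We claim that these differences $\beta-\beta'$ span $\RR^q$. If not, choose $\xi\ne0$ orthogonal to all of them. Replacing $\theta$ by $\theta+s\xi$ multiplies each subsum by a scalar, so (\ref{eq:gram}) continues to hold. Thus for small $s$ the Gram determinant still vanishes, and $u(\theta+s\xi)\in U\subset\omega^\perp$. In other words,
\[
\sum_i c_i\,f_i(\theta+s\xi)=c
\]
for all small $s$. But $(\log\sec)''=\sec^2\ge1$, so the second derivative of the left side at $s=0$ is at least
\[
\sum_i c_i\,f_i(\theta)\sum_j\xi_{ij}^2>0 .
\]
This contradiction proves the claim.

Choose $q$ linearly independent differences $\beta-\beta'$. Since $\theta\in(0,\frac\pi2)^q$, condition (\ref{eq:mann}) leaves boundedly many values for each $\langle\beta-\beta',\theta\rangle$, and these values determine $\theta$.
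\end{proof}

\end{document}
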